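\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Om}{\Omega}
\newcommand{\vps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\begin{document}
\title{Sharp bounds for the efficiency of the torsion function\\ and of the first Dirichlet eigenfunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that if the torsion function or the first Dirichlet eigenfunction of an open set of given measure in $\R^m$, $m\ge2$, has efficiency $1-\vps$, then the first eigenvalue is at least of order $\vps^{-2}$, and we find the best constants. For $m\ge4$ we determine the largest efficiency of the torsion function for every value of its maximum. For $m=2,3$, and for the eigenfunction, we obtain the exact bound in an explicit range. We also give sharp bounds for the effect of a bounded potential on the efficiency, and a criterion for localisation in $L^1$.
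\end{abstract}

\noindent Mathematics Subject Classification (2020): 35J25, 35P15, 35R35, 49Q10.

\noindent\textbf{Keywords}: Torsion function, first Dirichlet eigenfunction, efficiency, obstacle problem, Schr\"odinger operator, localisation.

\section{Introduction and main results}

Let $\Om\subset\R^m$, $m\ge2$, be open with $0<|\Om|<\infty$, and let $V\ge0$ be locally integrable on $\Om$. We write $v_{\Om,V}$ for the torsion function, which solves
$$-\Delta v+Vv=1,\qquad v\in H_0^1(\Om),$$
and $\lambda_j(\Om,V)$ for the Dirichlet eigenvalues of $-\Delta+V$. If $\Om$ is connected, $\varphi_{\Om,V}$ is the positive first eigenfunction, normalised in $L^2$. We omit $V$ when it vanishes. Let $B(x;r)$ be the open ball with centre $x$ and radius $r$, and put
$$B_r=B(0;r),\qquad \omega_m=|B_1|,\qquad r_\Om=(|\Om|/\omega_m)^{1/m}.$$
It is known (\cite{BC}, \cite[Section 3]{BBK}) that
\begin{equation}\label{e1}
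1\le\lambda_1(\Om,V)\|v_{\Om,V}\|_\infty\le4+3m\log2 .
\end{equation}
Let $\mathfrak c_m$ be the supremum of $\lambda_1(\Om)\|v_\Om\|_\infty$ over all $\Om$.

\begin{definition}
The efficiencies of $v_{\Om,V}$ and of $\varphi_\Om$ are
$$\Phi(\Om,V)=\frac{\|v_{\Om,V}\|_1}{|\Om|\,\|v_{\Om,V}\|_\infty},\qquad E(\Om)=\frac{\|\varphi_\Om\|_1}{|\Om|\,\|\varphi_\Om\|_\infty}.$$
\end{definition}

The notion is due to Payne and Stakgold \cite{PS}, who proved $E\le2/\pi$ for convex sets. See \cite{DP} for recent work on convex sets, and \cite{BrB} for the $p$-Laplacian. Among all open sets both $\Phi$ and $E$ have supremum $1$, by Henrot, Lucardesi and Philippin \cite{HLP} and by van den Berg, Bucur and Kappeler \cite{BBK} respectively. The latter authors also showed \cite[Theorem 3]{BBK} that high efficiency forces a large eigenvalue:
\begin{equation}\label{e2}
\lambda_1(\Om)r_\Om^2\ge\frac{r_\Om^2}{\|v_\Om\|_\infty}\ge\frac{4m^2}{(m+2)^2}\,\frac1{1-\Phi(\Om)},\qquad
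\lambda_1(\Om)r_\Om^2\ge\frac{4m^2}{(m+2)^2}\,\frac1{1-E(\Om)}.
\end{equation}
We know of no later improvement of \eqref{e2}. Our first result is that the correct exponent is $2$.

\begin{theorem}\label{t1}
Let $\Om$ be open in $\R^m$, $m\ge2$, with $0<|\Om|<\infty$.
\begin{enumerate}
\item[\textup{(i)}]
$\displaystyle\lambda_1(\Om)r_\Om^2\ge\frac{r_\Om^2}{\|v_\Om\|_\infty}\ge\frac{2m^2}{9}\bigg(\frac{\Phi(\Om)}{1-\Phi(\Om)}\bigg)^2.$
\item[\textup{(ii)}] If $\Om$ is connected, then
$\displaystyle\lambda_1(\Om)r_\Om^2\ge m^2\Big(\frac\pi2-1\Big)^2\bigg(\frac{E(\Om)}{1-E(\Om)}\bigg)^2.$
\item[\textup{(iii)}] The constants are sharp for every $m$. In each of \textup{(i)} and \textup{(ii)} there is a sequence of connected sets along which both the efficiency and the quotient of the first and last terms tend to $1$.
\end{enumerate}
\end{theorem}

One may go further, and ask for the exact supremum of the efficiency when $\|v_\Om\|_\infty/r_\Om^2$ or $\lambda_1(\Om)r_\Om^2$ is constrained. The candidates are radial functions which are constant on an inner ball. They occur, for other purposes, in \cite[Sections 4 and 5]{BBK}. For $0<\sigma<1$ let
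$$M(\sigma)=\frac1m\int_\sigma^1(r-\sigma^mr^{1-m})\,dr,\qquad
\theta(\sigma)=\frac1{mM(\sigma)}\int_\sigma^1(r^{m+1}-\sigma^mr)\,dr.$$
For $l>0$ consider the radial $C^1$ function which equals $1$ on $B_l$ and solves $-\Delta U=U$ outside $B_l$. Let $R(l)$ be the first radius at which it vanishes, and let $e(l)$ be its mean over $B_{R(l)}$.

\begin{theorem}\label{t2}
Let $\sigma_2=1/4$, $\sigma_3=1/7$, and $\sigma_m=0$ for $m\ge4$.
\begin{enumerate}
\item[\textup{(i)}] If $m\ge2$ and $\sigma_m<\sigma<1$, then
$$\sup\{\Phi(\Om):\|v_\Om\|_\infty\ge M(\sigma)r_\Om^2\}=\theta(\sigma).$$
\item[\textup{(ii)}] If $m\ge2$ and $l\ge5m$, then
\begin{equation}\label{e3}
\sup\{E(\Om):\Om\ \textup{connected},\ \lambda_1(\Om)r_\Om^2\le R(l)^2\}=e(l).
\end{equation}
\item[\textup{(iii)}] If $m\ge5$, then there are arbitrarily small $l>0$ for which the supremum in \eqref{e3} exceeds $e(l)$.
\end{enumerate}
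\end{theorem}

The function $M$ decreases from $1/(2m)$ to $0$, and $1/(2m)$, the value for a ball, is the maximum of $\|v_\Om\|_\infty/r_\Om^2$. So (i) covers the whole range if $m\ge4$. For $m=4$ it reads $\Phi(\Om)\le1-\frac{4\sqrt2}3\|v_\Om\|_\infty^{1/2}/r_\Om$. Part (ii) covers all $R(l)\ge6m$, and (iii) shows that it cannot in general be extended to the whole range. We have not been able to decide whether (i) holds for $\sigma<\sigma_m$ when $m=2,3$. This concerns only $0.5<\theta<0.576$ for $m=2$, and $0.4<\theta<0.421$ for $m=3$.

The two remaining results are more elementary. In \cite[Theorem 1]{BBK} the quotient $\Phi(\Om,V)/\Phi(\Om)$ is bounded from above and below by factors which are exponential in $\|V\|_\infty/\lambda_1(\Om)$. The true dependence is linear.

\begin{theorem}\label{t3}
\begin{enumerate}
\item[\textup{(i)}] If $0\le V\le c$, then
$$\Big(1+\frac c{\lambda_1(\Om)}\Big)^{-1}\le\frac{\Phi(\Om,V)}{\Phi(\Om)}\le1+c\|v_\Om\|_\infty\le1+\frac{\mathfrak c_mc}{\lambda_1(\Om)}.$$
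\item[\textup{(ii)}] Let $\eta>0$. Over all $(\Om,V)$ with $\|V\|_\infty\le\eta\lambda_1(\Om)$, the quotient has infimum $(1+\eta)^{-1}$, and supremum at least $\mathfrak c_m\eta$. Over all $(\Om,V)$ with $\|V\|_\infty\|v_\Om\|_\infty\le\eta$, its supremum is $1+\eta$.
\end{enumerate}
\end{theorem}

A sequence $f_n\in L^p(\Om_n)$ is said to localise in $L^p$ if there are $A_n\subset\Om_n$ with $|A_n|/|\Om_n|\to0$ and $\|f_n{\bf1}_{A_n}\|_p/\|f_n\|_p\to1$. By \cite[Theorem 4]{BBK}, localisation of the torsion functions in $L^1$ implies that their efficiency vanishes, and that the first eigenfunctions localise in $L^2$. See also \cite{BB}. We obtain localisation in $L^1$, which is stronger, on an explicit set.

\begin{theorem}\label{t4}
Let $\varphi$ be a Dirichlet eigenfunction of $-\Delta+V$ with eigenvalue $\lambda$. Put $\vps=(\lambda\|v_{\Om,V}\|_1/|\Om|)^{1/2}$ and $A=\{v_{\Om,V}\ge\vps/\lambda\}$. Then
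$$|A|\le\vps|\Om|,\qquad\int_{\Om\setminus A}|\varphi|\le\vps\|\varphi\|_1.$$
If $\Phi(\Om_n,V_n)\to0$, then any sequence of first eigenfunctions localises in $L^p$ for all $1\le p<\infty$.
\end{theorem}

The proof of \eqref{e2} rests on symmetrisation of the Dirichlet integral. For the finely perforated sets which are nearly optimal, most of that integral comes from the small holes, and a power of the deficit is lost. We argue differently. We maximise a penalised integral over a class of subsolutions, and show that the maximiser obeys a sharp gradient bound although no convexity is available. The Brunn--Minkowski inequality then gives the result. Several known ideas enter. Gradient comparison with radial models is due to Kr\"oger \cite{Kr}, and we use the two-point method as in \cite{AX}. Building a subsolution from a gradient bound goes back to Payne \cite{P}. The harmonic replacement argument follows Alt and Caffarelli \cite{AC}. Lemma \ref{l10} below is a one-sided form of the free boundary condition for state and adjoint state studied in \cite{BMMTV}.

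Section \ref{s2} treats the radial examples. Theorems \ref{t1}--\ref{t4} are proved in Sections \ref{s3}--\ref{s6}.

\section{Examples}\label{s2}

The following known result turns potentials into open sets. It combines the density theorem of Dal Maso and Mosco \cite[Theorem 4.16]{DMM} with the arguments for connectedness and for convergence of the maxima in \cite[Section 4]{BBK}; see also \cite[Theorem 2.2]{HLP}.

\begin{lemma}\label{l5}
Let $\Om$ be a ball or an annulus in $\R^m$, $m\ge2$, and let $0\le\mu\in L^\infty(\Om)$. There are connected open sets $\Om_n\subset\Om$ such that $|\Om_n|\to|\Om|$, $\lambda_1(\Om_n)\to\lambda_1(\Om,\mu)$, and, for each constant $c\ge0$, the $L^1$ and $L^\infty$ norms of $\varphi_{\Om_n}$ and $v_{\Om_n,c}$ converge to those of $\varphi_{\Om,\mu}$ and $v_{\Om,\mu+c}$.
\end{lemma}

To treat both problems together we put
$$f(t)=1-b+bt,$$
with $b=0$ for the torsion function and $b=1$ for the eigenfunction.

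\begin{example}\label{x1}\upshape
For $k\in\R$ and $s\ge0$ let
$$H(s)=H_k(s)=\frac{(m-1)k}{1+k^+s},\qquad J(s)=\exp\int_0^sH,$$
and let $W=W_k$ and $Y$ solve
\begin{align*}
W''+HW'+f(W)&=0,& W(0)&=1,& W'(0)&=0,\\
Y''+HY'+bY&=0,& Y(0)&=0,& Y'(0)&=1.
\end{align*}
Put $\gamma=-W'$. Since $(J\gamma)'=Jf(W)$, we have $\gamma>0$ on $(0,S]$, where $S=S_k$ is the first zero of $W$. This zero exists for $k>0$ because $W$ is then a radial solution of $-\Delta U=f(U)$. For $k\le0$ we have $\gamma^2\ge2\int_W^1f$, so that $S\le S_0<2$. Define
$$g=g_k=\gamma(S),\qquad d_k(t)=S-W^{-1}(t),\qquad I(R,k)=\omega_m\int_0^1(R-d_k(t))_+^m\,dt.$$
We have $W_0=1-s^2/2$ if $b=0$, and $W_0=\cos s$ if $b=1$. So $D:=\int_0^1d_0$ equals $\sqrt2/3$ and $\pi/2-1$ respectively.

For $k=1/l>0$ put $R_k=l+S_k$, and let $R_0=\infty$. Let $U_l=1$ on $B_l$, and $U_l(x)=W_k(|x|-l)$ on $B_{R_k}\setminus B_l$. For the operator $-\Delta+{\bf1}_{B_l}$ on $B_{R_k}$, the function $U_l$ is the torsion function if $b=0$, and a first eigenfunction with eigenvalue $1$ if $b=1$. Its integral is $I(R_k,k)$, and
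\begin{equation}\label{e4}
\omega_mR_k^m-I(R_k,k)=m\omega_mk^{1-m}\int_0^S(1-W)J=m\omega_mk^{1-m}(D+O(k)),\quad k\downarrow0.
\end{equation}
\end{example}

The function $f(W)$ solves the same equation as $Y$, and $\gamma''+H\gamma'+b\gamma=-H'\gamma$. Hence
\begin{equation}\label{e5}
J\,(Y'f(W)+bY\gamma)=1,\qquad \big(J(\gamma'Y-\gamma Y')\big)'=J|H'|\gamma Y.
\end{equation}
By the first identity $Y>0$ on $(0,S]$. By the second, $\gamma/Y$ is non-decreasing with initial value $1$, and is constant if $k\le0$. We set
$$\Lambda(k)=\frac{g}{Y(S)J(S)}\int_0^SYJ.$$
The functions $S,g,\Lambda$ are continuous in $k$, and smooth on $(-\infty,0]$ and on $[0,\infty)$. Since $\partial_kW/\gamma$ is bounded near $s=0$, $d_k(t)$ is locally Lipschitz in $k$, uniformly in $t$.

\begin{lemma}\label{l6}
\begin{enumerate}
\item[\textup{(i)}] For $k=1/l>0$,
$$\frac{dR_k}{dl}=\frac{Y(S)}g>0,\qquad\frac d{dl}I(R_k,k)=\Lambda(k)\frac d{dl}(\omega_mR_k^m).$$
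\item[\textup{(ii)}] $\Lambda(0)=1$, $\Lambda'(0+)=-(m-1)D$, and
$$\Lambda(k)\ge\int_0^1\Big(1-\frac{d_k}{R_k}\Big)^{m-1}\quad(k\ge0),\qquad\Lambda(k)\ge1+\frac{|k|}{2|k|+4}\quad(k\le0).$$
Moreover $g_k\to\infty$ as $k\to-\infty$.
\item[\textup{(iii)}] For each $k$ there is a concave $h\in C[0,1]\cap C^\infty[0,1)$ with $h(0)=h(1)=0$, $h'(0)=\Lambda(k)/g_k^2$, and
\begin{equation}\label{e6}
-h''(W)\gamma^2+h'(W)f(W)-bh(W)=1.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Differentiating the initial value problem gives $\partial_lU_l(x)=Y(|x|-l)$ for $|x|>l$. Both formulae follow, since $J=(1+s/l)^{m-1}$.

(ii) As $Y/\gamma\ge Y(S)/g$, the substitution $t=W(s)$ gives
$$\Lambda(k)\ge\int_0^1\frac{J(S-d_k(t))}{J(S)}\,dt,$$
with equality for $k\le0$. This yields $\Lambda(0)=1$ and the first inequality. For $k<0$ the integrand is $e^{|H|d_k(t)}$, and $\gamma=|H|(1-W)+\int_0^sf(W)$. Thus $g\ge|H|\ge|k|$, $\gamma\le|H|+2$, and $d_k(t)\ge t/(|H|+2)$. The second inequality follows. The value of $\Lambda'(0+)$ comes from (i) on differentiating the first equality in \eqref{e4}.

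(iii) Since $Y(S)\ne0$, there is a unique $P$ with $P''+HP'+bP=-1$ and $P(0)=P(S)=0$. Green's identity gives $-P'(S)=\Lambda/g$. Define $h$ by $h(W)=P$. Then \eqref{e6} holds, $h'(0)=\Lambda/g^2$, and
$$-h''(W)\gamma^3J=J\gamma\,(1+bP)+f(W)\,JP'.$$
The right-hand side is constant, because $(J\gamma)'=Jf(W)$ and $(JP')'=-J(1+bP)$. So $h''$ has one sign. As $h(0)=h(1)=0<h'(0)$, $h$ is concave.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

Both Theorem \ref{t1} and Theorem \ref{t2} rest on the following comparison.

\begin{lemma}\label{l7}
Let $k_1\ge0$, and suppose that $\Lambda'<0$ on $(0,k_1]$. Let $u_0\in H^1(\R^m)$ satisfy $0\le u_0\le1$ and $-\Delta u_0\le f(u_0)$. If $|\{u_0>0\}|\le\omega_mR^m$ for a finite $R\le R_{k_1}$, then $\int u_0\le I(R,k_1)$.
\end{lemma}

For compactness we work on the torus $\T=(\R/L\mathbb Z)^m$, and regard functions on $\T$ also as periodic functions on $\R^m$. Let
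$$\K=\{u\in H^1(\T):0\le u\le1,\ -\Delta u\le f(u)\},\qquad N(u)=|\{x\in\T:u(x)>0\}|.$$
We use two standard facts. The maximum of two subsolutions is a subsolution. Also, if $O\subset\T$ is open, $0\le\xi\in H_0^1(O)$ and $0\le\nu\in H^{-1}(\T)$, then
\begin{equation}\label{e7}
-\Delta\xi\le\nu\ \text{ in }O\quad\Longrightarrow\quad-\Delta\xi\le\nu\ \text{ in }\T.
\end{equation}
To see \eqref{e7}, multiply a non-negative test function by $\min\{\xi/s,1\}$ and let $s\downarrow0$. The same holds in $\R^m$.

\begin{definition}
Let $q>0$. We call $u\in\K$ $q$-maximal if there is $\delta>0$ such that
\begin{equation}\label{e8}
\int_\T(w-u)+\delta\int_\T|\nabla(w-u)|^2\le q\,(N(w)-N(u))
\end{equation}
for all $w\in\K$ with $w\ge u$ and $N(w)\le N(u)+\delta$.
\end{definition}

In the next three lemmas $u$ is $q$-maximal, and constants may depend on $u$.

\begin{lemma}\label{l8}
The function $u$ is continuous, and $-\Delta u=f(u)$ in $\{0<u<1\}$. There is $C$ such that $u(y)\le C|x-y|$ whenever $u(x)=0$.
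\end{lemma}

\begin{proof}
Let $B=B(x;r)$ with $r$ small, and let $z$ be harmonic in $B$ with $z-u\in H_0^1(B)$. By \eqref{e7}, $u+(z-u)^+{\bf1}_B\in\K$, so \eqref{e8} gives $\int_B|\nabla(z-u)^+|^2\le Cr^m$. Testing $-\Delta(u-z)\le1$ with $(u-z)^+$ gives the same bound for $(u-z)^+$. Testing now with a cut-off function, we see that the non-negative measure $\Delta u+1$ has mass at most $Cr^{m-1}$ in $B(x;r/2)$. So the spherical means of $u$ are Lipschitz in the radius, uniformly in the centre. Hence $u$ has a representative with
$$\Big|u(x)-\frac1{|B_r|}\int_{B(x;r)}u\Big|\le Cr$$
for all $x$ and $r$. It is a uniform limit of continuous functions. If $u(x)=0$ and $|x-y|=r$, then $B(y;r)\subset B(x;2r)$ gives $u(y)\le Cr$.

Finally let $B$ be a small ball about a point of $\{0<u<1\}$, and let $w$ solve $-\Delta w=f(u)$ in $B$, with $w=u$ outside $B$. Then $u\le w\le1$, $w\in\K$ by \eqref{e7}, and $N(w)=N(u)$. So $w=u$ by \eqref{e8}.
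\end{proof}

We call $(x,e)$ a contact pair if $u(x)=0$, $|e|=1$, and $u>0$ in $B(x+re;r)$ for some $r>0$. Its slope is $\liminf_{s\downarrow0}u(x+se)/s$. Let $Q$ be the supremum of all slopes, with $Q=0$ if there are no contact pairs. By Lemma \ref{l8}, $Q<\infty$.

\begin{lemma}\label{l9}
If $g_j>Q$ for all $j<k$, then $W_k^{-1}(u)$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
By a passage to the limit we may assume that $g_k>Q$ as well. For $j\in[\min\{k,-1\},k]$ and small $\vps>0$ let $\tilde H(s)=H_j((1-\vps)s)$, and let
$$\tilde W''+\tilde H\tilde W'+f(\tilde W)=0,\qquad\tilde W(0)=1+\vps,\quad\tilde W'(0)=0.$$
If $\vps$ is small, then for all these $j$ we have $-\tilde W'>Q$ at the first zero $\tilde S$ of $\tilde W$. The inverse $\tilde W^{-1}$ is smooth on $[0,1]$. Put $\rho=\rho_j=\tilde W^{-1}(u)$.

Suppose that $\rho$ is not $1$-Lipschitz. By periodicity, $\rho(x)-\rho(y)-|x-y|$ has a positive maximum at some $(x,y)\in\R^m\times\R^m$. Let $d=|x-y|>0$ and $e=(x-y)/d$. Then $u(x)<u(y)$, and for all $z$,
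\begin{equation}\label{e9}
\rho(y)+d-|x-z|\le\rho(z)\le\rho(x)-d+|z-y|.
\end{equation}
If $u(y)=1$, the first inequality and $u\le1$ give $u(z)\le1-c((z-y)\cdot e)^++O(|z-y|^2)$ with $c>0$. This contradicts the mean value inequality for $\Delta u\ge-1$. If $u(x)=0$, the second inequality shows that $(x,-e)$ is a contact pair with $u(x-se)\ge\tilde W(\tilde S-s)$. Its slope exceeds $Q$, which is impossible.

So $x$ and $y$ lie in $\{0<u<1\}$, where $\rho$ is smooth. At both points $\nabla\rho=e$, and so the equation for $u$ gives $\Delta\rho=\tilde H(\rho)$ there. By \eqref{e9}, $\rho_{ee}(x)\le0\le\rho_{ee}(y)$. For a unit vector $\tau\perp e$ and $\alpha,\beta\in\R$, the second derivative in the direction $(\alpha\tau,\beta\tau)$ gives $\alpha^2\rho_{\tau\tau}(x)-\beta^2\rho_{\tau\tau}(y)\le(\alpha-\beta)^2/d$. Summing,
\begin{equation}\label{e10}
\alpha^2\tilde H(\rho(x))-\beta^2\tilde H(\rho(y))\le(m-1)(\alpha-\beta)^2/d.
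\end{equation}

If $j<0$, then $\tilde H$ is a negative constant, and \eqref{e10} fails for $\alpha=1$ and $\beta$ slightly larger than $1$. So $\rho_j$ is $1$-Lipschitz for $j<0$. In particular $u$ is Lipschitz, and $\textup{Lip}(\rho_j)$ is continuous in $j$.

If $j>0$, take $\alpha=j^{-1}+(1-\vps)\rho(x)$ and $\beta=j^{-1}+(1-\vps)\rho(y)$. The left-hand side of \eqref{e10} is $(m-1)(\alpha-\beta)>0$, whence $(1-\vps)(\rho(x)-\rho(y))\ge d$. Therefore $\textup{Lip}(\rho_j)$ never lies in $(1,(1-\vps)^{-1})$. By continuity $\textup{Lip}(\rho_k)\le1$. Now let $\vps\downarrow0$.
\end{proof}

\begin{lemma}\label{l10}
If $W_k^{-1}(u)$ is $1$-Lipschitz, then $\Lambda(k)Q^2\le qg_k^2$.
\end{lemma}

\begin{proof}
Let $h$ be as in Lemma \ref{l6}(iii). Take a contact pair with slope $\alpha>0$, which we may assume to be $(0,e_m)$. We have to show that $h'(0)\alpha^2\le q$. The proof has three parts.

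(a) \emph{Blow-up.} Let $u_r(x)=u(rx)/r$. In a small ball $B(r_0e_m;r_0)\subset\{0<u<1\}$, $u$ is the sum of the Green potential of $f(u)$, which is $C^1$ up to the boundary, and the Poisson integral of its non-negative boundary values. Since $u$ is Lipschitz, Fatou's lemma shows that $u(y)|y|^{-m}$ is integrable over the sphere. Dominated convergence then gives $u_r(x)\to\alpha x_m$ for $x_m>0$.

Along a sequence $r\downarrow0$, $u_r$ converges locally uniformly to a subharmonic $u_\infty\ge0$. The function $u_\infty-\alpha x_m^+$ is continuous and non-negative, vanishes for $x_m\ge0$, and is subharmonic for $x_m<0$. Hence it is subharmonic, and
\begin{equation}\label{e11}
\Delta u_\infty\ge\alpha\,\mathcal H^{m-1}|_{\{x_m=0\}}.
\end{equation}

(b) \emph{A local perturbation.} Let $0<\tau<1/m$, $\alpha'=\alpha/(1+(m+1)\tau)$, and
$$\zeta(x)=\alpha'\big(x_m+\tau(1-|x'|^2+(m-1)x_m^2)\big),\qquad Z=\{|x'|<2,\ |x_m|<1\}.$$
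Then $\zeta$ is harmonic, and $\zeta<\alpha x_m^+\le u_\infty$ on $\partial Z$. For small $r$ in our sequence, $\chi=(r\zeta(\cdot/r)-u)^+{\bf1}_{rZ}$ therefore has compact support in $rZ$. It satisfies $\chi\le Cr$, $|\nabla\chi|\le C$, and
$$\nu:=\Delta(u+\chi)+f(u)\ge0.$$
Let $A=\int_{\R^{m-1}}(1-|x'|^2)^+dx'$. At points of $Z$ with $\zeta>0>x_m$ we have $(1-m\tau)|x_m|<\tau(1-|x'|^2)$. Hence
\begin{equation}\label{e12}
N(u+\chi)-N(u)\le r^m\Big(\frac{\tau A}{1-m\tau}+o(1)\Big).
\end{equation}
The non-negative measures $\Delta u_r+r$ converge weakly to $\Delta u_\infty$. So by \eqref{e11},
\begin{equation}\label{e13}
-\int\nabla\chi\cdot\nabla u=r^m\int_Z(\zeta-u_r)^+\,d(\Delta u_r)\ge r^m(\alpha\alpha'\tau A+o(1)).
\end{equation}

(c) \emph{A global correction.} Let $0<\eta<h'(0)$, let $t_\eta\in(0,1)$ be the positive zero of $h(t)-\eta t$, and put $O=\{0<u<t_\eta\}$. As $u>0$ and $-\Delta u\ge bu$ in $O$, the operator $-\Delta-b+\eta$ is coercive on $H_0^1(O)$. Let $\xi\in H_0^1(O)$ solve
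$$(-\Delta-b+\eta)\xi=\Delta\chi\quad\text{in }O.$$
In $O$ we have $\Delta\chi=\nu$, and so $\xi\ge0$. By \eqref{e7}, $-\Delta\xi\le b\xi+\nu$ in $\T$. Thus $w=u+\chi+\xi$ satisfies $-\Delta w\le f(w)$ and $N(w)=N(u+\chi)$.

We check that $w\le1$ for small $r$. We have $\|\xi\|_2\le C\|\nabla\chi\|_2\to0$. The function $z=(\xi+\chi-\|\chi\|_\infty)^+\le\xi$ belongs to $H_0^1(O)$. It satisfies $-\Delta z\le\xi\le z+\|\chi\|_\infty$ in $O$, and so in $\T$. The local maximum estimate for subsolutions gives $\|z\|_\infty\le C(\|z\|_2+\|\chi\|_\infty)\to0$. So $w-u\to0$ uniformly. Since $w=u$ where $u\ge t_\eta$, we conclude that $w\in\K$.

Let $p=(h(u)-\eta u)^+\in H_0^1(O)$. By hypothesis $|\nabla u|\le\gamma(W^{-1}(u))$. The concavity of $h$ and \eqref{e6} give, in $O$,
$$(-\Delta-b)h(u)=-h''(u)|\nabla u|^2+h'(u)f(u)-bh(u)\le1.$$
Hence $(-\Delta-b+\eta)p\le1+\eta\|h\|_\infty$ in $O$. Testing with $\xi$,
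$$(1+\eta\|h\|_\infty)\int\xi\ge-\int\nabla\chi\cdot\nabla p=-(h'(0)-\eta)\int\nabla\chi\cdot\nabla u+O(r^{m+1}).$$
We insert this, \eqref{e12} and \eqref{e13} in \eqref{e8}, and let $r\downarrow0$. This gives
$$\frac{(h'(0)-\eta)\alpha\alpha'}{1+\eta\|h\|_\infty}\le\frac q{1-m\tau}.$$
Finally let $\eta,\tau\downarrow0$.
\end{proof}

Together these lemmas show that
\begin{equation}\label{e14}
u\text{ is $q$-maximal, and }\Lambda>q\text{ on }(-\infty,k]\quad\Longrightarrow\quad W_k^{-1}(u)\text{ is $1$-Lipschitz}.
\end{equation}
Indeed, suppose the hypothesis of Lemma \ref{l9} fails. As $g_j\to\infty$ for $j\to-\infty$, there is a smallest $j<k$ with $g_j\le Q$, and $g_j=Q$. Lemmas \ref{l9} and \ref{l10} applied to $j$ give $\Lambda(j)\le q$, a contradiction.

\begin{proof}[Proof of Lemma \ref{l7}]
Here the constants depend only on $m$ and $k_1$. For $a=\omega_mr^m\ge0$ let $\kappa(a)=k_1$ if $r\le R_{k_1}$. Otherwise let $\kappa(a)\in(0,k_1)$ be the solution of $R_\kappa=r$. For small $\vps>0$ put
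$$\Psi(a)=I(r,\kappa(a))+\vps a.$$
This function is continuous and increasing. By Lemma \ref{l6}(i),(ii) its right derivative is at most $\Lambda(\kappa(a))+\vps$. Since $\Psi(a)\ge(1+\vps)a-Ca^{1-1/m}$, we can fix $a_1>\omega_mR^m$ with $\Psi(a_1)>a_1+1$. Let $\delta=\vps/(2a_1)$, and
$$\mathcal F(u)=(1+2\delta)\int_\T u-\delta\int_\T|\nabla u|^2-\Psi(N(u)).$$
Every $u\in\K$ satisfies $\int|\nabla u|^2\le\int u$. So $\K$ is weakly compact in $H^1(\T)$, and $N$ is lower semicontinuous on it. Hence $\mathcal F$ has a maximiser $u$ on $\K\cap\{N\le a_1\}$. As $\mathcal F(u)\ge\mathcal F(0)=0$, we have $a:=N(u)<a_1$. Write $a=\omega_mr^m$ and $\kappa=\kappa(a)$.

If $w\in\K$ and $w\ge u$, then testing $-\Delta w\le1$ with $w-u$ gives
$$\int|\nabla w|^2-\int|\nabla u|^2\le2\int(w-u)-\int|\nabla(w-u)|^2.$$
So for $N(w)\le a_1$ the left-hand side of \eqref{e8} is at most $\Psi(N(w))-\Psi(a)$. Thus $u$ is $q$-maximal with $q=\Lambda(\kappa)+2\vps$. By the hypothesis on $\Lambda'$ and Lemma \ref{l6}(ii), $\Lambda(j)-\Lambda(\kappa)\ge c\min\{\kappa-j,1\}$ for all $j\le\kappa$. Hence \eqref{e14} applies with $k=\kappa-C\vps$. It follows that $u>0$ on $B(x;d_k(t))$ whenever $u(x)>t$.

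Let $L$ be large. Averaging over translations, we find a cube of side $L-2S_k$ which contains at least the fraction $(1-2S_k/L)^m$ of the measure of $\{u>t\}$ in $\T$. The $d_k(t)$-neighbourhood of this part lies in $\{u>0\}$ and in a cube of side $L$. By the Brunn--Minkowski inequality,
$$(1-2S_k/L)^m\,|\{x\in\T:u(x)>t\}|\le\omega_m(r-d_k(t))_+^m.$$
Integrating in $t$, and using $|d_k-d_\kappa|\le C\vps$, we obtain
$$\int_\T u\le I(r,\kappa)+C\vps a^{1-1/m}+\frac{Ca_1}L\le\Psi(a)+C\vps+\frac{Ca_1}L.$$
So $\max\mathcal F\le C\vps$ for all large $L$.

Now let $\tilde u=\sup_{n\in\mathbb Z^m}u_0(\cdot+Ln)$. This is a bounded increasing limit of subsolutions. By Caccioppoli's inequality it lies in $H^1(\T)$, and hence in $\K$. Also $N(\tilde u)\le\omega_mR^m$. Therefore
$$\int_{(-L/2,L/2)^m}u_0\le\int_\T\tilde u\le\mathcal F(\tilde u)+\Psi(\omega_mR^m)\le I(R,k_1)+\vps(C+\omega_mR^m).$$
Let $L\to\infty$, and then $\vps\downarrow0$.
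\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Scale $\Om$ so that $\|v_\Om\|_\infty=1$ if $b=0$, and $\lambda_1(\Om)=1$ if $b=1$. Let $u_0$ be $v_\Om$ or $\varphi_\Om/\|\varphi_\Om\|_\infty$ respectively, extended by $0$, and let $\mathcal E$ be its efficiency. By \eqref{e7}, $-\Delta u_0\le f(u_0)$ in $\R^m$. If $k_1$ is as in Lemma \ref{l7} and $r_\Om\le R_{k_1}$, then
\begin{equation}\label{e15}
\mathcal E\le\int_0^1\Big(1-\frac{d_{k_1}(t)}{r_\Om}\Big)_+^m\,dt.
\end{equation}
The choice $k_1=0$ is always allowed. Let $F(x)=|\{t\in(0,1):d_0(t)>x\}|$. On $[0,S_0]$ this equals $(1-x/\sqrt2)^2$ or $1-\sin x$. So $F$ is log-concave, with $F(0)=1$ and $\int_0^\infty F=D$. Hence $F(x)-e^{-x/D}$ has integral $0$ and changes sign once, from positive to negative. With $s=m/r_\Om$ we get
$$\mathcal E\le\int_0^1e^{-sd_0}=1-s\int_0^\infty e^{-sx}F(x)\,dx\le1-s\int_0^\infty e^{-sx-x/D}dx=\frac1{1+sD}.$$
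That is, $r_\Om\ge mD\,\mathcal E/(1-\mathcal E)$. Together with \eqref{e1} this proves (i) and (ii).

By \eqref{e4} the mean of $U_l$ over $B_{R_k}$ is $1-mD/R_k+O(R_k^{-2})$ as $l\to\infty$. For both values of $b$ we have $1\le\lambda_1(B_{R_k},{\bf1}_{B_l})\le1+\lambda_1(B_{R_k})\to1$. So (iii) follows from Lemma \ref{l5} by a diagonal choice.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

Suppose that $\Lambda'<0$ on $(0,1/l]$, and scale $\Om$ as in the last proof. The constraints in (i) and (ii) become $r_\Om\le R_{1/l}$. Here, in (i), $l$ and $\sigma$ correspond through $\sigma=l/R_{1/l}$ and $M(\sigma)=R_{1/l}^{-2}$. By \eqref{e15} the efficiency is at most the mean of $U_l$, which is $\theta(\sigma)$ or $e(l)$. Lemma \ref{l5} applied to $U_{l'}$, with $l'\uparrow l$, shows that this is the supremum. So for (i) and (ii) it remains to check the sign of $\Lambda'$.

\begin{proof}[Proof of Theorem \ref{t2}\textup{(i)}]
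Let
$$a=\frac{1-\sigma^2}2,\qquad\beta=\frac{1-\sigma^m}m,\qquad c=\int_\sigma^1r^{1-m}dr.$$
Then $mM=a-\sigma^mc$, $m(\beta c-M)=c-a$, and $M'=-\sigma^{m-1}c$. As $k=M^{1/2}/\sigma$ has negative derivative, we need $d\Lambda/d\sigma>0$. Since $Y'=1/J$, the definition of $\Lambda$ gives
$$\Lambda=\frac{\beta(c-a)}{mMc}=\frac{\beta^2}M-\frac\beta c,\qquad
\frac{d\Lambda}{d\sigma}=\frac{\sigma^{m-1}(\beta c-M)^2}{cM^2}-\frac{\beta\sigma^{1-m}}{c^2}.$$
So we have to verify that
\begin{equation}\label{e16}
\Big(\frac{c-a}{a-\sigma^mc}\Big)^2>\frac{\beta}{\sigma^{2m-2}c}.
\end{equation}

Let $m\ge4$. As $\sigma^{m-2}c=\int_\sigma^1r^{m-3}dr>\beta$, the right-hand side is less than $\sigma^{-m}$. The left-hand side is at least $\sigma^{-m}$ if $\sigma^{m/2}c\ge a$. With $\sigma=e^{-y}$ and $n=m/2-1\ge1$ this reads $\sinh(ny)\ge n\sinh y$, which is true.

For $m=3$ we have $\Lambda=(1+\sigma+\sigma^2)(2+\sigma)/(3+6\sigma)$. Its derivative has the sign of $4\sigma^3+9\sigma^2+6\sigma-1$, which is positive for $\sigma\ge1/7$.

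For $m=2$ put $\sigma^2=e^{-z}$. Then \eqref{e16} becomes
$$G(z):=z(ze^z-e^z+1)^2-(e^z-1)(e^z-1-z)^2>0.$$
We have $G(z)=O(z^5)$, and for $n\ge3$,
$$G^{(n)}(0)=2^{n-3}(n^3-7n^2+18n+24)+n^2-7n-3-3^n.$$
This is non-negative for $n\le11$ and negative for $n\ge12$. So $z^{-12}G(z)$ is decreasing. As $G(\log16)>2390-2243>0$, \eqref{e16} holds for $\sigma\ge1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}\textup{(ii)}]
Let $n=-Y'(S)/Y(S)$, $A=g/Y(S)$, and $R=R(l)$. By \eqref{e5}, $J(S)Y(S)g=1$. Since $\int_0^SYJ=1-J(S)Y'(S)$, we get $\Lambda=g^2+gn$. At fixed radius $l+s$, the $l$-derivatives of $W$ and $Y$ are $Y$ and $H(0)Y-W$. Also $dl/dR=A$. It follows that
$$\frac{dg}{dR}=g(n-H(S)),\qquad\frac{dn}{dR}=1+n(n-H(S))-A^2,$$
and so
\begin{equation}\label{e17}
\frac1g\,\frac{d\Lambda}{dR}=2(g+n)(n-H(S))-(A^2-1).
\end{equation}
Regard $Y$, $\gamma$ and $K=J|H'|=(m-1)l^{-2}(1+s/l)^{m-3}$ as functions of $t=W(s)$. By \eqref{e5} we have $(W/Y)'=-1/(JY^2)$ and $JY^2(\gamma/Y)'=\int_0^sK\gamma Y$. Evaluating the latter at $S$, and integrating $(\gamma/Y)'$ by parts, we find
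$$n-H(S)=\int_0^1YK\,dt\ge\frac1A\int_0^1\gamma K\,dt,\qquad A-1=\int_0^1tK\,dt.$$

Now let $l\ge5m$. Then $H(0)<1/5$ and $|H'|\le1/100$. From $(\gamma^2+W^2)'=-2H\gamma^2$ we obtain $(\gamma^2+t^2)^{1/2}\ge1-H(0)(1-t)$, and hence
$$\gamma\ge(1-H(0))(1-t^2)^{1/2}.$$
Therefore $S<2$, $K\le e^{2/5}/100$, $A\le1.01$, and $g+n\ge1-H(0)+H(S)\ge0.98$.

If $m\ge3$, then $K$ is non-increasing in $t$, and Chebyshev's inequality gives $\int(1-t^2)^{1/2}K\ge\frac\pi2\int tK$. If $m=2$, then $\min K\ge\frac56\max K$ and $H(0)\le\frac1{10}$. In both cases $\int\gamma K\ge\frac{3\pi}8(A-1)$. So the first term on the right of \eqref{e17} is at least $2.2(A-1)>A^2-1$. Thus $d\Lambda/dR>0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}\textup{(iii)}]
Let $l$ be small; constants depend only on $m$. The radius $R(l)$ is bounded, $g\le1$, and $W\ge1-s^2/2$. So $g=J(S)^{-1}\int_0^SWJ\ge c$. By \eqref{e5}, $Y/W\ge\int_0^s1/J\ge cl$ for $s\ge l$. Hence
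\begin{equation}\label{e18}
\Lambda=g^2\int_0^SYJ\ge cl^{2-m},\qquad\frac d{dl}R(l)^m=\frac{ml^{m-1}}{g^2}\ge ml^{m-1}.
\end{equation}

We cut a hole in $B_l$. Let $z$ be the radial $C^1$ function on $\R^m\setminus\{0\}$ with $z=0$ for $|x|\ge l$ and $\Delta z=\frac12{\bf1}_{\{l/2<|x|<l\}}$. Then $z(x)=l^2z_1(x/l)$, where $z_1$ is independent of $l$, radially non-increasing, and asymptotic to a positive multiple of $|x|^{2-m}$ at $0$. So $z\le\frac12$ for $|x|\ge l/2$, $\int z=Cl^{m+2}$, and $z=1$ at a radius $r_l$ comparable to $l^{m/(m-2)}$.

On the annulus $\Om=\{r_l<|x|<R(l)\}$ the function $u=U_l-z$ is positive, vanishes on the boundary, has maximum $1$, and satisfies $0\le-\Delta u\le u$. So it is a first eigenfunction, with eigenvalue $1$, for the potential $\mu=1+\Delta u/u\in[0,1]$.

As $r_l^m=o(l^m)$, \eqref{e18} gives $l'\in(l/2,l)$ with $R(l')=r_\Om$. By Lemma \ref{l6}(i) and \eqref{e18},
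$$\int u-\int U_{l'}\ge cl^{2-m}r_l^m-Cl^{m+2}\ge cl^{4+4/(m-2)}-Cl^{m+2}.$$
This is positive for $m\ge5$ and small $l$. So the mean of $u$ exceeds $e(l'')$ for all $l''$ slightly larger than $l'$. By Lemma \ref{l5}, \eqref{e3} fails for such $l''$.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s5}

(i) We have $1\le(-\Delta+V)v_\Om\le1+c\|v_\Om\|_\infty$. By the maximum principle,
$$v_{\Om,V}\le v_\Om\le(1+c\|v_\Om\|_\infty)v_{\Om,V}.$$
This gives the upper bounds. Using $v_\Om$ as a test function,
$$\|v_{\Om,V}\|_1=\sup_{0\ne u\in H_0^1(\Om)}\frac{(\int u)^2}{\int(|\nabla u|^2+Vu^2)}\ge\frac{\|v_\Om\|_1}{1+c/\lambda_1(\Om)}.$$
Together with $v_{\Om,V}\le v_\Om$ this gives the lower bound.

(ii) Let $G$ be a bounded open set, and let $c>0$. First let $\Om$ consist of $n+1$ disjoint copies of $G$, with $V=c$ on $n$ of them and $V=0$ on the last. Secondly let $\Om$ be the disjoint union of $G$ and $n$ balls of a fixed, sufficiently small radius, with $V=c{\bf1}_G$. In both cases $\lambda_1(\Om)=\lambda_1(G)$ and $\|v_\Om\|_\infty=\|v_G\|_\infty$. As $n\to\infty$, the quotient $\Phi(\Om,V)/\Phi(\Om)$ tends to
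\begin{equation}\label{e19}
\frac{\|v_{G,c}\|_1}{\|v_G\|_1}\qquad\text{and}\qquad\frac{\|v_G\|_\infty}{\|v_{G,c}\|_\infty}
\end{equation}
respectively.

For constant $\mu>0$, the mean and the maximum of $v_{B_R,\mu}$ tend to $1/\mu$ as $R\to\infty$, and $\lambda_1(B_R,\mu)\to\mu$. By Lemma \ref{l5} with $\mu=1$ we can therefore choose $G$ with $\lambda_1(G)$ and $\|v_G\|_\infty$ arbitrarily close to $1$, and with the numbers in \eqref{e19} arbitrarily close to $(1+c)^{-1}$ and $1+c$. Letting $c\uparrow\eta$ gives the two exact values.

Finally, $v_{G,c}\le1/c$. So for $c=\eta\lambda_1(G)$ the second number in \eqref{e19} is at least $\eta\lambda_1(G)\|v_G\|_\infty$. By exhaustion, the supremum of this over bounded $G$ is $\mathfrak c_m\eta$. \hfill$\square$

\medskip

The first construction shows that $\Phi(\Om,V)<\Phi(\Om)$ can occur. Hence the formula for the infimum in \cite[Theorem 1(iii)]{BBK}, which we have not used, does not hold as stated.

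\section{Proof of Theorem \ref{t4}}\label{s6}

Let $t=\vps/\lambda$. Then $|A|\le\|v_{\Om,V}\|_1/t=\vps|\Om|$. The Green operator $\mathcal G=(-\Delta+V)^{-1}$ is symmetric and preserves positivity. So $\psi=\mathcal G{\bf1}_{\Om\setminus A}$ satisfies $\psi\le v_{\Om,V}<t$ on $\Om\setminus A$. Testing the equation for $\psi$ with $(\psi-t)^+$, which vanishes on $\Om\setminus A$, shows that $\psi\le t$ in $\Om$. Since $|\varphi|\le\lambda\mathcal G|\varphi|$,
$$\int_{\Om\setminus A}|\varphi|\le\lambda\int_\Om\psi|\varphi|\le\vps\|\varphi\|_1.$$
It follows that $A'=\{|\varphi|>\vps^{1/2}\|\varphi\|_1/|\Om|\}$ has measure at most $(\vps+\vps^{1/2})|\Om|$. By H\"older's inequality, $\int_{\Om\setminus A'}|\varphi|^p\le\vps^{p/2}\|\varphi\|_p^p$ for $p\ge1$. For the first eigenvalue, \eqref{e1} gives $\vps^2\le(4+3m\log2)\Phi(\Om,V)$, and the last assertion follows. \hfill$\square$

\end{document}
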